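# Exact entanglement dynamics from non-solvable states in noisy charged dual-unitary circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

The entanglement membrane picture predicts that dual-unitary circuits with conserved charges relax in two steps from generic initial states. We prove this prediction at fixed local dimension for circuits with arbitrarily weak charge-conserving noise. It follows from a minimal-cut formula that gives every Rényi entropy of index $n>1$, for any initial state and any finite union of intervals, up to $O(\sqrt t\log t)$. From this formula we obtain the von Neumann entropy and the entanglement asymmetry for all injective matrix product states, and we extend the two-step law to non-abelian solitons. We also find behaviour not contained in the prediction. The asymmetry can freeze on a plateau, or vanish while the entanglement is still growing. For $n<1$ the predicted growth rate is in general incorrect, and we determine the correct one.

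## I. Introduction

The growth of entanglement after a quench is one of the few universal features of many-body dynamics. In chaotic systems it is usually computed with the membrane picture [1], which equates the entropy with the cost of a minimal cut through space-time. This picture is an effective theory, and little is known rigorously about how conservation laws change it.

Dual-unitary circuits [2] are a natural testing ground, because they can be solved exactly from special initial states [3]. Foligno, Calabrese and Bertini [4] classified the dual-unitary circuits with commuting one-site charges and solved their dynamics from "charged solvable" states. For other states they predicted a different behaviour: an interval first gains entropy at a submaximal rate, and then goes through a second, slower phase of growth. They proved part of this, including an upper bound on the second slope, for states that are solvable from one side. The full law, and the quantum Mpemba effect [5] that they deduced from it, rest on the membrane picture.

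Other exact results leave this gap open. Ref. [6] proves maximal early-time growth from generic pair-product states, but for uncharged circuits with Haar-random one-site noise and large enough entangling power. Ref. [7] treats two distant intervals in charged circuits prepared in Bell pairs. Ref. [8] adds an impurity to charged circuits prepared in charged solvable states, and relies on bounds and effective pictures beyond early times.

Here we prove the two-step law, with no solvability condition, when the gates are dressed with arbitrarily weak noise that respects the charges. The key step is an inequality for a single world line crossing many others. Iterating it generates the sum over cuts that the membrane picture postulates.

Several ingredients come from earlier work. The noise model is a charge-conserving, weak version of that of Ref. [6]. The upper bound on the entropy extends the data-processing argument of Ref. [4]. Minimal-cut formulas are known for random tensor networks [9]. Passing from a second moment to other Rényi indices by complex interpolation follows Dupuis [10]. The failure of analytic continuation for $n<1$ parallels a phenomenon found in holography [11].

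Section II defines the circuits and summarises the results, and Sec. III proves the minimal-cut formula. Sections IV and V apply it to entanglement and asymmetry, and Sec. VI discusses what remains open. Three appendices contain the technical proofs.

## II. Setting and summary of the results

### A. Circuits

We consider a brickwork circuit on qudits of dimension $d$, grouped in pairs $x\in\mathbb Z$. The left qudit of pair $x$ starts a left-moving line $L_x$, and the right qudit starts a right-moving line $R_x$. Writing each gate as ${\rm SWAP}\cdot V$, the $k$-th layer applies a gate $V$ to the lines $R_i$ and $L_{i+k}$, for every $i$. The number of layers is $\tau$, which is $2t$ in the units of Ref. [4].

The chain is finite, with its ends outside the past light cone of the region $A$ under study. We also allow inert ancillas, each assigned to $A$ or to its complement.

As in Ref. [4], right-movers carry a complete set of orthogonal projectors $\Pi_\alpha$ of rank $d_\alpha$, and left-movers a set $\Pi_\beta$ of rank $d_\beta$. We call $\alpha$ and $\beta$ *labels*; they always refer to right- and left-movers, respectively. The gates conserve the labels, $V=\bigoplus_{\alpha,\beta}V^{(\alpha,\beta)}$. Dual unitarity is equivalent to
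$$
{\rm tr}_r[V^\dagger(Y\otimes\mathbb 1)V]={\rm tr}[Y]\,\mathbb 1\qquad\text{for all }Y. \tag{1}
$$

The gates are independent copies of
$$
V=(u'\otimes v')\,V_0\,(u\otimes v). \tag{2}
$$
Here $V_0$ is a charged dual-unitary gate, fixed or random. The matrices $u,u'$ have a law $\mu_r$ on $G_r=\prod_\alpha U(d_\alpha)$, the matrices $v,v'$ have a law $\mu_l$ on $G_l=\prod_\beta U(d_\beta)$, and all five are independent. We make two assumptions.

**(N) Noise.** The matrices $u\otimes u^*$ with $u$ in the support of $\mu_r$ span the same space as those with $u\in G_r$, and likewise for $\mu_l$.

By analyticity, this holds whenever the support has non-empty interior. The noise can therefore be arbitrarily close to the identity, or arbitrarily rare.

**(I) Interaction.** For an operator $b$ on a left-mover, set $M_\alpha(b)=d_\alpha^{-1}{\rm tr}_r[V_0(\Pi_\alpha\otimes b)V_0^\dagger]$. Call *sectors* the spaces $\{\Pi_\beta b\Pi_{\beta'}\}$ with $\beta\ne\beta'$, and the non-zero spaces of traceless operators inside one block. For a sector $\mathcal S$ define
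$$
\kappa^{\mathcal S}_{\alpha\alpha'}=\frac1{\dim\mathcal S}\sum_b\mathbb E\,{\rm tr}[M_\alpha(b)^\dagger M_{\alpha'}(b)], \tag{3}
$$
where $b$ runs over an orthonormal basis of $\mathcal S$. We require $|\kappa^{\mathcal S}_{\alpha\alpha'}|<1$, except when $\alpha=\alpha'$ and $d_\alpha=1$.

Some such condition is needed, since SWAP gates do not entangle product states. It holds for every fixed $V_0$ none of whose blocks is a product of one-site unitaries, however weakly entangling the blocks are. It also holds for qubits with $V_0=e^{iJ\sigma^z\otimes\sigma^z}$ and $|\mathbb Ee^{4iJ}|<1$, where the blocks are one-dimensional and the membrane argument of Ref. [4] does not apply. Both claims are checked in Appendix A.3.

### B. Results

We study the Rényi entropies $S_A^{(n)}=(1-n)^{-1}\log{\rm tr}\rho_A^n$, the von Neumann entropy $S_A$, and the asymmetry $\Delta S_A=\bar S_A-S_A$. Here $\bar S_A$ is the entropy of $\bar\rho_A=\sum_z\Pi_z\rho_A\Pi_z$, where $z$ runs over the labels of all lines in $A$.

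Our main result, Theorem 1, expresses $S_A^{(n)}$ for $n>1$ as a minimum over cuts, for every initial state. To describe its consequences, let the initial state be an injective matrix product state (MPS), invariant under shifts by one pair. This includes all homogeneous pair-product states.

Measuring the labels in this state defines a stationary process $(\alpha_x,\beta_x)$. Let $h_r$, $h_l$ and $h$ be the entropy rates of $(\alpha_x)$, of $(\beta_x)$ and of the joint process. Let $\sigma_r$ and $\sigma_l$ be the means of $\log d_{\alpha_x}$ and $\log d_{\beta_x}$, and put $s_{r/l}=h_{r/l}+\sigma_{r/l}$. We write the formulas for $s_r\le s_l$; otherwise $r$ and $l$ are exchanged. Define
$$
\omega=h_r+2\sigma_r,\qquad g=\min(s_l-s_r,\;h-h_r).
$$
For an interval of $2N$ qudits we prove
$$
S_A\simeq\begin{cases}2\tau s_r,&\tau\le N,\\ \min\{2Ns_r+(\tau-N)\omega,\;N(s_r+s_l)\},&\tau\ge N,\end{cases}\tag{4}
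$$
and
$$
\Delta S_A\simeq\begin{cases}(N-\tau)h+\tau g,&\tau\le N,\\ \min\{Ng,\;[N(s_l-s_r)-(\tau-N)\omega]_+\},&\tau\ge N.\end{cases}\tag{5}
$$
Throughout, $\simeq$ means equality up to $o(\tau)$, almost surely, as $\tau\to\infty$ with all lengths proportional to $\tau$.

For pair-product states, Eq. (4) is the two-step law predicted in Ref. [4]. Equation (5) reduces to the prediction of that work when all blocks have equal dimension, and otherwise contains new regimes. For $n<1$, Theorem 3 replaces the predicted early-time rate by a variational formula that can be strictly smaller.

## III. Minimal-cut formula

### A. Walls and cuts

A *wall* is a pair of integers $w=(i,j)$ with *height* $j-i\ge0$. It has the lines $R_{\le i}$ and $L_{\le j}$ on its left. A configuration $\mathbf w$ is a sequence $w_1\le\dots\le w_{2K}$, ordered in both coordinates.

The *cell* of a line is the number of walls on its left. The region $B(\mathbf w)$ consists of the lines in odd cells and the ancillas of $A$. A union $A$ of $K$ intervals, with endpoints between the gates of the last layer, is $B(\mathbf w)$ for $2K$ walls of height $\tau$.

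Let $\mathcal G(\mathbf w)$ be the set of gates $(R_i,L_j)$, $i<j$, for which the cell of $R_i$ exceeds that of $L_j$. A gate $(R_{i'},L_{j'})$ is a causal predecessor of $(R_i,L_j)$ only if $i'\ge i$ and $j'\le j$. Hence $\mathcal G(\mathbf w)$ contains all predecessors of its elements.

For a vector $\psi$, not necessarily normalised, evolve $\psi$ with $\mathcal G(\mathbf w)$, let $\rho$ be its reduced state on $B(\mathbf w)$, and set $\Phi_{\mathbf w}(\psi)={\rm tr}\rho^n$. We will repeatedly use the following fact.

$(*)$ Appending gates that join two lines of the same cell does not change $\Phi_{\mathbf w}$.

For walls of height $\tau$, all remaining gates of the circuit are of this kind, so $\Phi_{\mathbf w}={\rm tr}\rho_A^n$. For walls of height zero, $\mathcal G(\mathbf w)$ is empty.

A *move* lowers one wall while preserving the order. It is either $(i,j)\to(i+1,j)$, which crosses $R_{i+1}$, or $(i,j)\to(i,j-1)$, which crosses $L_j$. Two coincident walls may be deleted, which does not change $\Phi$.

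A *cut* $\gamma$ is a sequence of moves and deletions that starts from the walls of $A$ and leaves only walls of height zero. We denote by $B_\gamma$ its final region, by $\nu_\gamma(y)$ the number of times it crosses the line $y$, and by $\mathcal D_\gamma$ the set of crossed lines. For a normalised initial state $\psi$, the cost $F^{(n)}_\gamma$ is defined by
$$
e^{(1-n)F^{(n)}_\gamma}=\sum_z\;\prod_{y\in\mathcal D_\gamma}d_{z_y}^{(1-n)\nu_\gamma(y)}\;{\rm tr}\Big[\big({\rm tr}_{\bar B_\gamma}\Pi_z|\psi\rangle\langle\psi|\Pi_z\big)^n\Big],\tag{6}
$$
and by continuity at $n=1$. The sum runs over the labels $z=(z_y)$ of the lines in $\mathcal D_\gamma$. A line thus pays for its block dimension at every crossing, but for its label only once.

**Theorem 1 (Minimal cut).** *Let $A$ be a union of $K$ intervals, let $\psi$ be any initial state, and set $F^{(n)}=\min_\gamma F^{(n)}_\gamma$.*

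*(a) For every label-conserving circuit and every $n>0$, one has $S^{(n)}_A\le F^{(n)}$.*

*(b) Assume (N) and (I), and let $n>1$. There is a constant $C$, depending only on $n$, $K$ and the law of the gates, such that for every $\tau\ge2$*
$$
S^{(n)}_A\ge F^{(n)}-C\sqrt\tau\log\tau
$$
*with probability at least $1-e^{-\sqrt\tau}$.*

*Both statements hold for $\bar\rho_A$ if the lines of $A$ are added to $\mathcal D_\gamma$.*

The failure probabilities are summable, so almost sure statements follow from the Borel–Cantelli lemma.

### B. Upper bound

Let $\mathcal T(\rho)=\sum_a(\Pi_a/d_a)\otimes{\rm tr}_y[\Pi_a\rho]$ be the channel that dephases the label $a$ of a line $y$ and depolarises each block. For $\rho\ge0$,
$$
\rho\le d\sum_a\Pi_a\rho\Pi_a\le d^3\,\mathcal T(\rho).\tag{7}
$$
The first step is the pinching inequality. The second uses $\rho_{PQ}\le\dim P\cdot\mathbb 1_P\otimes\rho_Q$ in each block.

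**Lemma 1.** *Suppose a move $\mathbf w\to\mathbf w'$ crosses the line $y$, and set $\Sigma=\sum_ad_a^{1-n}\Phi_{\mathbf w'}(\Pi_a\psi)$, with $\Pi_a$ acting on $y$. Then $\Sigma\le\Phi_{\mathbf w}(\psi)\le d^{3n}\Sigma$ for $n>1$, and $\Phi_{\mathbf w}(\psi)\le\Sigma$ for $n<1$.*

*Proof.* We have $\mathcal G(\mathbf w')\subset\mathcal G(\mathbf w)$, and each gate in the difference joins two lines of one cell of $\mathbf w'$. By $(*)$, both $\Phi_{\mathbf w}$ and $\Phi_{\mathbf w'}$ can be computed after applying $\mathcal G(\mathbf w)$.

Let $\rho$ be the reduced state of the side containing $y$ before the move. Since $\Pi_a$ commutes with all gates, ${\rm tr}\,\mathcal T(\rho)^n=\Sigma$. The channel $\mathcal T$ is unital, so it cannot decrease any Rényi entropy. The remaining bound follows from Eq. (7). ∎

Iterating Lemma 1 along a cut proves Theorem 1(a). When a line is crossed again, orthogonality of the projectors forces its label to repeat, which produces Eq. (6). For $\bar\rho_A$ we apply the same argument to each term of ${\rm tr}\bar\rho_A^n=\sum_z\Phi_{\mathbf w}(\Pi_z\psi)$.

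### C. Lower bound

Lemma 1 loses a constant factor per move, which would change the slope. The next lemma, proven in Appendix A, removes this loss.

**Lemma 2 (One line against many).** *Assume (N) and (I), and fix $n>1$. Let a right-mover $R$ cross $m\le\tau$ left-movers through independent gates, $W=V_m\cdots V_1$. Let $X\ge0$ act on $R$, $L_1,\dots,L_m$ and an arbitrary system $E$. Then, for $\tau\geq 2$,*
$$
\mathbb E\,{\rm tr}\big[({\rm tr}_RWXW^\dagger)^n\big]\le\Big(1+\frac C\tau\Big)\mathcal A+e^{C\log^2\tau}\,\mathcal B,
$$
*where $C$ depends only on $n$ and the law of the gates, and*
$$
\mathcal A=\sum_\alpha d_\alpha^{1-n}\,{\rm tr}(\Pi_\alpha X\Pi_\alpha)^n,\qquad
\mathcal B=\sum_{\beta_1,\dots,\beta_m}\prod_jd_{\beta_j}^{1-n}\;{\rm tr}\big({\rm tr}_{RL_1\cdots L_m}\Pi_{\boldsymbol\beta}X\big)^n.
$$

Consider a wall $w_k=(i,j)$ of height greater than $m$, whose neighbours satisfy $i_{k+1}>i$ and $j_{k-1}\le j-m$. Let $\mathbf w'$ result from the *short step* $w_k\to(i+1,j)$, and $\mathbf w''$ from the *long step* $w_k\to(i,j-m)$.

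The $m$ gates between $R_{i+1}$ and $L_{j-m+1},\dots,L_j$ precede no other gate of $\mathcal G(\mathbf w)$, so they can be applied last. By $(*)$, the state before them can be used to compute both $\Phi_{\mathbf w'}$ and $\Phi_{\mathbf w''}$. Let $E$ be the rest of the side containing these $m$ left-movers. Conditioning on the earlier gates and applying Lemma 2 gives
$$
\mathbb E\Phi_{\mathbf w}(\psi)\le\Big(1+\frac C\tau\Big)\sum_\alpha d_\alpha^{1-n}\,\mathbb E\Phi_{\mathbf w'}(\Pi_\alpha\psi)+e^{C\log^2\tau}\sum_{\boldsymbol\beta}\prod_jd_{\beta_j}^{1-n}\,\mathbb E\Phi_{\mathbf w''}(\Pi_{\boldsymbol\beta}\psi).\tag{8}
$$

*Proof of Theorem 1(b).* Set $m=\lceil\sqrt\tau\log\tau\rceil$. Repeatedly choose the leftmost wall $w_k=(i,j)$ of maximal height, and apply the first of these rules that is available. Conditions on absent neighbours are ignored.

1. If its height is at most $m$, lower all walls to height zero, from right to left, with moves that cross right-movers. This takes at most $2Km$ moves. Then stop.
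2. If $i_{k+1}=i$, maximality gives $w_{k+1}=w_k$. Delete both walls.
3. If $j_{k-1}>j-m$, maximality gives $0\le i-i_{k-1}\le j-j_{k-1}<m$. Bring both walls to $(i,j_{k-1})$ in at most $2m$ moves and delete them.
4. Otherwise apply Eq. (8), and continue with each of its two branches.

In rules 1 and 3 we use Lemma 1, at most $4Km$ times along any branch. Every branch ends in a cut $\gamma$, and its sum over labels is exactly Eq. (6).

The total height is initially $2K\tau$. A branch therefore has at most $2K\tau$ steps, of which at most $2K\tau/m$ are long, and there are at most $(2K\tau+1)^{2K\tau/m+1}$ branches. Hence
$$
\mathbb E\,{\rm tr}\rho_A^n\le(2K\tau+1)^{\frac{2K\tau}m+1}\Big(1+\frac C\tau\Big)^{2K\tau}e^{\frac{2K\tau}mC\log^2\tau}\,d^{12nKm}\;e^{(1-n)F^{(n)}}.
$$
The prefactor is $e^{O(\sqrt\tau\log\tau)}$, and Markov's inequality concludes the proof. The branches do not depend on $\psi$, so the argument also applies term by term to ${\rm tr}\bar\rho_A^n$. ∎

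## IV. Entanglement dynamics from non-solvable states

### A. From cuts to entropy densities

Given a cut, assign to the pair $x$ the cost
$$
f_\gamma(x)=h_\gamma(x)+\nu_\gamma(R_x)\,\sigma_r+\nu_\gamma(L_x)\,\sigma_l.\tag{9}
$$
Here $h_\gamma(x)$ equals $0$, $h_r$, $h_l$ or $h$ when $\mathcal D_\gamma$ contains neither of its lines, only $R_x$, only $L_x$, or both.

**Proposition 1.** *Assume (N) and (I), and let the initial state be a shift-invariant injective MPS. For any union of $K$ intervals, $S_A\simeq\min_\gamma\sum_xf_\gamma(x)$. The same holds for $\bar S_A$ if the lines of $A$ are added to $\mathcal D_\gamma$.*

For pair-product states the proof is short. The cost $F_\gamma^{(n)}$ is a sum of $O(\tau)$ single-pair terms, drawn from a finite list and tending to Eq. (9) as $n\to1$. For $n>1$ we have $S_A^{(n)}\le S_A\le F^{(1)}$. It suffices to apply Theorem 1(b), and then let $n\downarrow1$ after $\tau\to\infty$. General MPS are treated in Appendix B.

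### B. The two phases of growth

**Theorem 2 (Two-step relaxation).** *Under the assumptions of Proposition 1, Eqs. (4) and (5) hold for an interval of $2N$ qudits.*

We prove Eq. (4) here and Eq. (5) in Sec. V. The walls start at $(0,\tau)$ and $(N,N+\tau)$, and there are two kinds of cut.

In the first kind the walls meet. This requires $\tau\ge N$, and forces them to cross $R_1,\dots,R_N$ and $L_{\tau+1},\dots,L_{\tau+N}$. Further crossings only raise the cost, so the best such cut meets at $(N,\tau)$ and costs $N(s_r+s_l)$.

In the second kind the walls end at $(x_1,x_1)$ and $(x_2,x_2)$, with $0\le x_1\le\tau$, $N\le x_2\le N+\tau$ and $x_1\le x_2$. All such endpoints can be reached. The first wall crosses $R_x$ for $0<x\le x_1$ and $L_x$ for $x_1<x\le\tau$. The second crosses $R_x$ for $N<x\le x_2$ and $L_x$ for $x_2<x\le N+\tau$. The resulting costs are as follows.

| Pairs | Position | Cost in $S_A$ | Cost in $\bar S_A$ |
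|---|---|---|---|
| $0<x\le\min(\tau,N)$ | $x\le x_1$ | $s_r$ | $s_r$ |
| | $x>x_1$ | $s_l$ | $h+\sigma_l$ |
| $\tau<x\le N$ | any | $0$ | $h$ |
| $N<x\le\tau$ | $x\le x_1$ | $\omega$ | $\omega$ |
| | $x_1<x\le x_2$ | $h+\sigma_r+\sigma_l$ | $h+\sigma_r+\sigma_l$ |
| | $x>x_2$ | $h_l+2\sigma_l$ | $h_l+2\sigma_l$ |
| $\max(\tau,N)<x\le N+\tau$ | $x\le x_2$ | $s_r$ | $h+\sigma_r$ |
| | $x>x_2$ | $s_l$ | $s_l$ |

For $\tau\le N$ the minimum is $2\tau s_r$.

For $\tau\ge N$, a cut with $x_2<\tau$ costs at least $N(s_r+s_l)$, from the first and last groups alone. If $x_2\ge\tau$, each middle pair costs at least $\omega$, because
$$
h+\sigma_r+\sigma_l\ge s_l+\sigma_r\ge\omega.
$$
The best such cut has $(x_1,x_2)=(\tau,N+\tau)$ and costs $2Ns_r+(\tau-N)\omega$. This proves Eq. (4).

The slope drops by $2s_r-\omega=h_r$ at $\tau=N$, because from then on the two walls cross the same right-movers and share their labels. For $\omega>0$, saturation occurs at $\tau_{\rm th}=N[1+(s_l-s_r)/\omega]$.

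The same minimisation gives the Rényi entropies of a pair-product state with label distribution $c_{\alpha\beta}$ and marginals $c_\alpha$, $c_\beta$. Define
$$
s^r_n=\frac{\log\sum_\alpha c_\alpha^nd_\alpha^{1-n}}{1-n},\qquad
\omega_n=\frac1{1-n}\log\max\Big\{\sum_\alpha c_\alpha^nd_\alpha^{2(1-n)},\;\sum_{\alpha\beta}c_{\alpha\beta}^n(d_\alpha d_\beta)^{1-n}\Big\},
$$
and define $s_n^l$ likewise. For $n>1$ and $s_n^r\le s_n^l$, Eq. (4) holds for $S_A^{(n)}$ with $s\to s_n$ and $\omega\to\omega_n$, and with error $O(\sqrt\tau\log\tau)$. The second option in $\omega_n$ corresponds to $x_1=N$. This confirms the replica result of Ref. [4] for all real $n>1$.

### C. Rényi index below one

Ref. [4] continues the early-time result $2\tau\min(s_n^r,s_n^l)$ to all $n$. Below $n=1$ this continuation fails.

For a distribution $q_{\alpha\beta}$ with marginals $q_\alpha$, $q_\beta$, let $s_r(q)=\sum_\alpha q_\alpha\log(d_\alpha/q_\alpha)$, and define $s_l(q)$ likewise. With $D$ the relative entropy, set
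$$
\Gamma_n=\max_q\Big[\min\{s_r(q),s_l(q)\}-\frac n{1-n}D(q\|c)\Big].\tag{10}
$$

**Theorem 3.** *Let $0<n<1$ and $\tau\le N$, and consider a homogeneous pair-product state. Every label-conserving circuit satisfies $S_A^{(n)}\le2\tau\Gamma_n+O(\log\tau)$. Under (N) and (I), $S_A^{(n)}\simeq2\tau\Gamma_n$.*

The proof is in Appendix C. As an example, take identical blocks on both sides and $c=c'\otimes c'$, so that $s_n^r=s_n^l=s_n$.

Bound the minimum in Eq. (10) by the average, and $D(q\|c)$ from below by the sum of the relative entropies of the marginals. Both bounds are equalities for $q=q'\otimes q'$. The standard identity $s_k=\max_{q'}[s(q')-\frac k{1-k}D(q'\|c')]$, valid for $0<k<1$, then gives
$$
\Gamma_n=s_{2n/(1+n)}.
$$
This is strictly smaller than $s_n$ unless $c'_\alpha/d_\alpha$ is constant on the support of $c'$. The upper bound in Theorem 3 needs no noise, so the continuation also fails in clean circuits.

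### D. Distant intervals

Take two intervals of $2N$ qudits whose left endpoints are $y$ pairs apart. Assume that all blocks have dimension at least two, and that $\min(\tau,y-N)\ge4N\log_2d$.

Closing each interval on itself costs at most $4N\log d$. Any other cut reaches height zero or bridges the gap. It therefore makes at least $\min(\tau,y-N)$ crossings, each costing at least $\log2$, and cannot do better.

In the optimal cut, $[N-|\tau-y|]_+$ pairs have both lines crossed. The mutual information is thus
$$
I(A_1{:}A_2)\simeq[N-|\tau-y|]_+\,(h_r+h_l-h).
$$
Ref. [7] obtained this expression as a bound for Bell pairs, and showed that it is saturated in generic clean circuits with two-dimensional blocks at large separation. With noise, it holds in the scaling limit for all injective MPS.

### E. Non-abelian solitons

Suppose now that the conserved one-site operators of the right-movers form an algebra $\bigoplus_\alpha M_{k_\alpha}(\mathbb C)\otimes\mathbb 1_{d_\alpha}$, and similarly for the left-movers. The gates then have the form $\bigoplus\mathbb 1\otimes\mathbb 1\otimes V^{(\alpha,\beta)}$.

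Embed all the spaces $\mathbb C^{k_\alpha}$ in a common one. Each line becomes an abelian line together with an inert *flavour* qudit, which lies in $A$ exactly when the line does. Theorem 1 applies, with the flavours as ancillas.

Consider a pair-product state, and call $\phi_r$ and $\phi_l$ the flavours of a pair. Write $S(\phi_r|\alpha)$ for the average entropy of $\phi_r$ after measuring $\alpha$, and similarly for other labels. Equation (6) still factorises over pairs. Its limit $n\to1$ reproduces the $S_A$ column of the table with
$$
s_r=h_r+\sigma_r+S(\phi_r|\alpha),\qquad s_l=h_l+\sigma_l+S(\phi_l|\beta).
$$
The entries $\omega$ and $h_l+2\sigma_l$ are unchanged, and the mixed entry becomes $h+\sigma_r+\sigma_l+S(\phi_r\phi_l|\alpha\beta)$.

We bound the mixed entry with three inequalities:

- $S(\phi_r\phi_l|\alpha\beta)\ge S(\phi_l|\alpha\beta)-S(\phi_r|\alpha\beta)$, by the Araki–Lieb inequality;
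- $h+S(\phi_l|\alpha\beta)\ge h_l+S(\phi_l|\beta)$, since $\alpha$ is classical;
- $S(\phi_r|\alpha\beta)\le S(\phi_r|\alpha)$, by concavity.

Together they show that it is at least $\sigma_r+s_l-S(\phi_r|\alpha)\ge\omega$. The minimisation is therefore the same, and Eq. (4) holds with the new $s_r,s_l$ and the old $\omega$. The slope now drops by $h_r+2S(\phi_r|\alpha)$.

## V. Asymmetry dynamics and Mpemba effect

We now minimise the last column of the table. Since $h+\sigma_l\ge s_r$, the cheapest entry in the first group is $s_r$. In the last group it is $\min(h+\sigma_r,s_l)=s_r+g$. A cut in which the walls meet still costs at least $N(s_r+s_l)$, with equality at $(N,\tau)$.

The argument of Sec. IV B, with $x_1=\tau$ and $x_2$ at one end of the last group, gives
$$
\bar S_A\simeq\begin{cases}\tau(2s_r+g)+(N-\tau)h,&\tau\le N,\\ \min\{N(2s_r+g)+(\tau-N)\omega,\;N(s_r+s_l)\},&\tau\ge N.\end{cases}
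$$
Subtracting Eq. (4) yields Eq. (5) and completes the proof of Theorem 2. We point out three consequences.

*Mpemba effect.* Take a product state and blocks of a common dimension $d_0$. Then $\Delta S_A\simeq Nh_l+(N-2\tau)h_r$ for $\tau\le N$, and afterwards
$$
\Delta S_A\simeq[N(h_l-h_r)-(\tau-N)(h_r+2\log d_0)]_+.
$$
Compare two states with the same $h_l$ and different values of $h_r<h_l$. The state with the larger $h_r$ starts with more asymmetry. The curves cross at $\tau=N/2$, and that state reaches zero first. This proves the effect predicted in Ref. [4].

*Plateau.* If $\sigma_l-\sigma_r>h-h_l$, the asymmetry stays at $N(h-h_r)$ from $\tau=N$ until $\tau=N[1+(s_l-s_r-g)/\omega]$. For example, let $d=5$, with blocks of dimensions $2$ and $3$ on both sides. Put the right-movers in the smaller block, and give the left-movers weight $p\in(0,1)$ in the larger one. The asymmetry then keeps its initial value, at leading order, until $\tau=N[1+\frac p2\log_2\frac32]$.

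*Restoration before thermalisation.* If $h=h_r$ and $s_l>s_r$, then $g=0$. The extensive asymmetry vanishes at $\tau=N$, while the entanglement grows until $\tau_{\rm th}>N$. With the same blocks, this happens for a pair state in which $(d_\alpha,d_\beta)$ equals $(2,3)$ with probability $p\in(\frac12,1)$, and $(3,2)$ otherwise.

## VI. Discussion and outlook

We have shown that the entanglement of weakly noisy charged dual-unitary circuits is given by a minimal cut in which each label is counted once. This establishes the two-step law and the Mpemba effect of Ref. [4], and extends them to correlated initial states. It also gives the asymmetry for arbitrary block dimensions, gives the entropy for non-abelian solitons, and corrects the Rényi entropies below $n=1$.

The lower bounds use noise that is independent in space and time, and their constants are not uniform as the noise is removed. For the clean Floquet circuits of Ref. [4] we prove only the upper bounds, and their saturation remains open. For $n<1$ we have treated only pair-product states at early times. It would also be interesting to find the true size of the subleading corrections.

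## Appendix A: Proof of Lemma 2

### 1. Second moment

We equip operators with the Hilbert–Schmidt product $\langle\cdot,\cdot\rangle$. On a single left-mover, $\mathcal T$ is the orthogonal projector onto ${\rm span}\{\Pi_\beta\}$, and its kernel is the sum of the sectors. We first show that there is $\lambda\in(0,1)$ such that, for all $m$ and $Y$,
$$
\mathbb E\|{\rm tr}_RWYW^\dagger\|_2^2\le\sum_\alpha\frac{\|\Pi_\alpha Y\Pi_\alpha\|_2^2}{d_\alpha}+d^2\langle Y,\Lambda^{\otimes m}Y\rangle,\tag{A1}
$$
where $\Lambda=\mathcal T+\lambda({\rm id}-\mathcal T)$ acts on each left-mover.

*Decomposition of the form.* Let $\mathcal K$ be the operator space of $R$. Bold letters denote conjugations, $\mathbf V=V\otimes V^*$. Let $P_\alpha$ be the projector $Y\mapsto\Pi_\alpha Y\Pi_\alpha$ on $\mathcal K$, and let $e_\alpha=\Pi_\alpha/\sqrt{d_\alpha}$. The quadratic form $\|{\rm tr}_RY\|_2^2$ is represented on $\mathcal K$ by
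$$
|\mathbb 1\rangle\langle\mathbb 1|=\sum_\alpha\frac{P_\alpha}{d_\alpha}+\sum_{\alpha\alpha'}\sqrt{d_\alpha d_{\alpha'}}\,Z_{\alpha\alpha'},\qquad Z_{\alpha\alpha'}=|e_\alpha\rangle\langle e_{\alpha'}|-\delta_{\alpha\alpha'}\frac{P_\alpha}{d_\alpha^2}.
$$
The first sum commutes with every gate and gives the first term of Eq. (A1). The coefficients of the second sum add up to at most $d^2$, so it suffices to bound each $Z_{\alpha\alpha'}$. We have $\|Z_{\alpha\alpha'}\|\le1$, and we may discard $Z_{\alpha\alpha}$ when $d_\alpha=1$, since it vanishes.

Fix $\alpha,\alpha'$. We evolve $Z_{\alpha\alpha'}$ backwards by $Z\mapsto\mathbb E\,\mathbf V_j^\dagger(Z\otimes{\rm id})\mathbf V_j$, for $j=m,\dots,1$. Each step adds the operator space of $L_j$ as a new factor.

Call $Z$ *admissible* if $Z=P_\alpha ZP_{\alpha'}$ and ${\rm tr}_{\mathcal K}Z=0$. The operator $Z_{\alpha\alpha'}$ is admissible. Conjugation by $\mathbf V_0$ preserves the norm, and it preserves admissibility because $V_0\otimes V_0^*$ also satisfies Eq. (1).

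*Decomposition of the noise.* Let $\mathcal N(Z)=\mathbb E\,\mathbf u^\dagger Z\mathbf u$, and let $\mathcal W$ be the same average over the Haar measure. By (N), the Choi matrices of $\mathcal N$ and $\mathcal W$ have the same range. Hence, for some $\eta\in(0,1)$,
$$
\mathcal N=\eta\,\mathcal W+(1-\eta)\,\mathcal N',
$$
where $\mathcal N'$ is completely positive, with Kraus operators in the span of the $\mathbf u$. It is also unital and trace preserving. It therefore preserves admissibility and does not increase the operator norm. The same decomposition holds for the noise $v$, and we take a common $\eta$.

The output noise $v'$ acts trivially on $Z\otimes{\rm id}$. Expand the other three averages, and call a gate *marked* when all three are replaced by $\mathcal W$. Gates are marked independently, with probability $\eta^3$.

*A marked gate.* Under $G_r$, the range of $P_\alpha$ splits into the trivial representation and the adjoint representation of $U(d_\alpha)$. Adjoint representations of different blocks are inequivalent. By Schur's lemma, $\mathcal W$ therefore maps every admissible $Z$ to $Z_{\alpha\alpha'}\otimes Z'$, for some $Z'$ acting on the factors already added.

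The rest of the marked gate then maps $Z_{\alpha\alpha'}$ to $Z_{\alpha\alpha'}\otimes\Theta$, with $\Theta$ acting on the new factor. The operator $\Theta$ commutes with $G_l$ and with left and right multiplication by each $\Pi_\beta$. It is thus a scalar on each sector and on each line $\mathbb C\Pi_\beta$.

To find this scalar, take the matrix element between $e_\alpha\otimes b$ and $e_{\alpha'}\otimes b$ and average over $b$. Since $M_\alpha(b)=(\langle e_\alpha|\otimes{\rm id})\mathbf V_0(e_\alpha\otimes b)$, the result is
$$
\kappa_{\alpha\alpha'}\quad(\alpha\ne\alpha'),\qquad\frac{d_\alpha^2\kappa_{\alpha\alpha}-1}{d_\alpha^2-1}\quad(\alpha=\alpha').
$$
Each $M_\alpha$ is a contraction and $\kappa_{\alpha\alpha}\ge0$, so these numbers have modulus at most one. By (I), the modulus is at most some $\lambda_0<1$ on every sector. Therefore $|\Theta|\le\Lambda_0=\mathcal T+\lambda_0({\rm id}-\mathcal T)$.

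*Conclusion.* Suppose $J$ is the set of marked gates. Subsequent steps never act on a factor $\Theta$, so the evolved operator is $Z''\otimes\Theta^{\otimes J}$, with $\|Z''\|\le1$. Its expectation in $Y$ has modulus at most $\langle Y,\Lambda_0^{\otimes J}Y\rangle$. Averaging over $J$ gives Eq. (A1), with $\lambda=1-\eta^3(1-\lambda_0)$.

*Truncation.* Let $\mathcal E$ be the unital channel that depolarises $R$ completely and applies $\mathcal T$ to every $L_j$. For $S\subset\{1,\dots,m\}$, let $\mathcal T_{\bar S}$ apply $\mathcal T$ to the left-movers outside $S$. Comparing joint eigenspaces gives, for every integer $k\geq0$,
$$
\Lambda^{\otimes m}\le\lambda^k+\sum_{|S|\le k}\mathcal T_{\bar S}.
$$
For $Y\ge0$ and $|S|\le k$, Eq. (7) and the analogous bound $d^2$ for depolarising $R$ give $0\le\mathcal T_{\bar S}Y\le d^{3k+2}\mathcal EY$. Hence
$$
\langle Y,\Lambda^{\otimes m}Y\rangle\le\lambda^k\|Y\|_2^2+(m+1)^kd^{6k+4}\|\mathcal EY\|_2^2.\tag{A2}
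$$

### 2. General index

Let $a$ run over an orthonormal basis of the operators on $R$ orthogonal to all $\Pi_\alpha$. Set $O_a=W^\dagger aW$, so that $\|O_a\|\le1$.

Purify $X=\varphi\varphi^\dagger$ with a system $H$. The operator ${\rm tr}_RWXW^\dagger$ has the same non-zero spectrum as the reduced state of $RH$, which is
$$
\sum_\alpha\frac{\Pi_\alpha}{d_\alpha}\otimes(\varphi^\dagger\Pi_\alpha\varphi)^T+\sum_aa^\dagger\otimes(\varphi^\dagger O_a\varphi)^T.
$$
The first sum has Schatten $n$-norm $\mathcal A^{1/n}$. The triangle inequality and the polar decomposition of $\varphi$ give
$$
\|{\rm tr}_RWXW^\dagger\|_n\le\mathcal A^{1/n}+d\sum_a\|X^{1/2}O_aX^{1/2}\|_n.\tag{A3}
$$

Put $Y=X^{n/2}$, $\mathcal X={\rm tr}X^n=\|Y\|_2^2$ and $Q_a=\|Y^{1/2}O_aY^{1/2}\|_2^2$. Completeness of the basis $\{e_\alpha,a\}$ yields
$$
\sum_aQ_a=\|{\rm tr}_RWYW^\dagger\|_2^2-\sum_\alpha\|\Pi_\alpha Y\Pi_\alpha\|_2^2/d_\alpha.
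$$
Use Eqs. (A1) and (A2), with $k$ a large multiple of $\log\tau$ and $m\le\tau$. For any fixed $p$ we obtain
$$
\mathbb EQ_a\le\tau^{-p}\mathcal X+e^{O(\log^2\tau)}\|\mathcal EY\|_2^2.\tag{A4}
$$

We now use the three-line theorem for Schatten norms [12]. It states that a bounded holomorphic matrix function on a strip, with $\|f\|_{p_0}\le K_0$ and $\|f\|_{p_1}\le K_1$ on the two edges, satisfies $\|f\|_{p_\theta}\le K_0^{1-\theta}K_1^\theta$ at the fraction $\theta$ of the width. Here $1/p_\theta=(1-\theta)/p_0+\theta/p_1$. Complex powers of $X$ are taken on its support.

First consider $f(\zeta)=X^{n\zeta/2}O_aX^{n\zeta/2}$. It obeys $\|f\|_\infty\le1$ on ${\rm Re}\,\zeta=0$, $\|f\|_2=Q_a^{1/2}$ on ${\rm Re}\,\zeta=\frac12$, and $\|f\|_1\le\mathcal X$ on ${\rm Re}\,\zeta=1$. Evaluating at $\zeta=1/n$ gives
$$
\|X^{1/2}O_aX^{1/2}\|_n^n\le\mathcal X^{1-\theta}Q_a^\theta,\qquad\theta=\min(1,n-1).\tag{A5}
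$$

Next, note that ${\rm tr}(\mathcal EX)^n=d^{1-n}\mathcal B\le\mathcal B$. We claim that
$$
\|\mathcal EY\|_2^2\le\mathcal X^{1-\theta'}\mathcal B^{\theta'},\qquad\theta'=\min\Big(1,\frac1{n-1}\Big).\tag{A6}
$$
For $n\le2$ this follows from the operator Jensen inequality $\mathcal E(X^{n/2})\le(\mathcal EX)^{n/2}$.

For $n>2$ consider $f(\zeta)=\mathcal E(X^\zeta)$. On ${\rm Re}\,\zeta=n$ we have $\|f\|_1\le\mathcal X$. On ${\rm Re}\,\zeta=1$ write $f(1+is)=T(\mathbb 1\otimes X^{is})T^\dagger$, where $T$ is the row of Kraus operators of $\mathcal E$, each multiplied on the right by $X^{1/2}$. Since $TT^\dagger=\mathcal EX$, Hölder's inequality gives $\|f\|_n\le\mathcal B^{1/n}$. Evaluating at $\zeta=n/2$ proves Eq. (A6).

Finally, we use $x^{1-\theta}y^\theta\le\delta x+\delta^{1-1/\theta}y$, valid for all $\delta>0$. Apply it to Eq. (A5) with $\delta=\tau^{-n}/3$, and then insert Eq. (A4) with $p$ large enough. Apply it once more to Eq. (A6), with $\delta=e^{-C'\log^2\tau}$ and $C'$ large enough. This gives
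$$
\mathbb E\|X^{1/2}O_aX^{1/2}\|_n^n\le\tau^{-n}\mathcal X+e^{O(\log^2\tau)}\mathcal B.
$$
Pinching gives $\mathcal X\le d^{2n-1}\mathcal A$. Lemma 2 now follows from Eq. (A3) and the convexity bound $(x+y)^n\le(1+1/\tau)^{n-1}x^n+(1+\tau)^{n-1}y^n$. ∎

### 3. Gates satisfying (I)

Let $V_0$ be fixed, and suppose $\kappa^{\mathcal S}_{\alpha\alpha}=1$. Then $M_\alpha$ is isometric on $\mathcal S$, so $V_0(\Pi_\alpha\otimes b)V_0^\dagger=\Pi_\alpha\otimes M_\alpha(b)$ for all $b\in\mathcal S$.

The operators $b$ with this property form a $*$-algebra, which must then contain all operators on some block $\beta$. Conjugation by $V_0^{(\alpha,\beta)}$ thus preserves $\mathbb 1\otimes M_{d_\beta}(\mathbb C)$, so this block is a product. If no block is a product, all $\kappa^{\mathcal S}_{\alpha\alpha}$ are therefore smaller than one, and the Cauchy–Schwarz inequality covers $\alpha\ne\alpha'$.

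For the qubit example, direct evaluation gives $\kappa_{\alpha\alpha'}=\mathbb Ee^{\pm4iJ}$ for $\alpha\ne\alpha'$.

## Appendix B: Proof of Proposition 1

We restrict the infinite MPS to a long segment and keep its two boundary bond spaces as ancillas. Let $\chi$ be the bond dimension, and let $p(z)$ be the probability of a string of labels. Only $O(\tau)$ consecutive pairs are relevant. For each cut they split into $O(K)$ segments, on each of which the crossing numbers and membership in $\mathcal D_\gamma$ are constant. The argument is identical for $S_A$ and $\bar S_A$.

*Upper bound.* The Schmidt rank of $\Pi_z\psi$ across $B_\gamma$ is at most $\chi^{2K}$. Hence $F^{(1)}_\gamma$ is at most the Shannon entropy of the labels in $\mathcal D_\gamma$, plus the $\sigma$ terms of Eq. (9), plus $2K\log\chi$. Subadditivity over the segments gives $F^{(1)}_\gamma\le\sum_xf_\gamma(x)+o(\tau)$, and Theorem 1(a) applies.

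*Lower bound.* Let $\lambda_{\min}$ be the smallest non-zero Schmidt probability across a bond. Then $|\psi\rangle\langle\psi|\le C_0\,\rho_{\rm left}\otimes\rho_{\rm right}$, with $C_0=\lambda_{\min}^{-2}$. Consequently $p(zz')\le C_0\,p(z)p(z')$ for strings on opposite sides of a bond. This is a standard factorisation property of finitely correlated states [13].

Divide the chain into stretches of a fixed number $b$ of pairs. To each stretch attach five bounded variables: $-\log p$ of its $\alpha$ string, of its $\beta$ string and of its joint string, and the sums of $\log d_\alpha$ and of $\log d_\beta$. Their means are at least $bh_r$, $bh_l$, $bh$, $b\sigma_r$ and $b\sigma_l$.

An injective MPS clusters exponentially [14], so these sequences are ergodic. Fix $\epsilon>0$. By the ergodic theorem, with probability tending to one, all their sums over consecutive stretches in the relevant window lie within $\epsilon\tau$ of their means. Let $P$ project onto this event, so that $\|P\psi\|\to1$.

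Take any cut and any string $z$ on $\mathcal D_\gamma$ with $\Pi_zP\psi\ne0$. Factorising $p(z)$ over the stretches that lie inside a single segment gives
$$
-\log p(z)+\sum_y\nu_\gamma(y)\log d_{z_y}\ge\sum_xf_\gamma(x)-O(\epsilon\tau+\tau/b+b).
$$
For the state $P\psi$ and $n=2$, the right-hand side of Eq. (6) is at most
$$
\sum_z\|\Pi_zP\psi\|^4\prod_yd_{z_y}^{-\nu_\gamma(y)}\le\max_{z:\,\Pi_zP\psi\ne0}\;p(z)\prod_yd_{z_y}^{-\nu_\gamma(y)}.
$$
Theorem 1(b) and $S_A\ge S_A^{(2)}$ therefore bound the entropy of the normalised state $P\psi$ from below by $\min_\gamma\sum_xf_\gamma(x)-O(\epsilon\tau+\tau/b)-o(\tau)$.

By the Fannes inequality [15], the entropies obtained from $\psi$ and from $P\psi$ differ by $o(\tau)$. Letting $\epsilon\to0$ and $b\to\infty$ completes the proof. ∎

## Appendix C: Proof of Theorem 3

For $\tau\le N$, by $(*)$, only the pairs in the two segments $(0,\tau]$ and $(N,N+\tau]$ affect the entanglement.

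*Upper bound.* Decompose $\psi$ according to the empirical distributions $q_1,q_2$ of $(\alpha_x,\beta_x)$ in the two segments. There are polynomially many terms. Each has squared norm at most $e^{-\tau[D(q_1\|c)+D(q_2\|c)]}$, and each is a product across the ends of the segments.

Apply Theorem 1(a) with $n\to0$ to the cuts with $x_1\in\{0,\tau\}$ and $x_2\in\{N,N+\tau\}$. Counting label strings of a given type shows that the final Schmidt rank of the term is at most
$$
\exp\Big[\tau\sum_{k=1,2}\min\{s_r(q_k),s_l(q_k)\}\Big].
$$
A vector of squared norm $p$ and Schmidt rank $r$ has ${\rm tr}\rho^n\le p^nr^{1-n}$. Each term therefore has ${\rm tr}\rho_A^n\le e^{2\tau(1-n)\Gamma_n}$.

Now ${\rm tr}\rho_A^n=\|\cdot\|_{2n}^{2n}$ for the matrix of coefficients of the state. For $n\ge\frac12$ we use the triangle inequality for $\|\cdot\|_{2n}$, and for $n\le\frac12$ the subadditivity of $\|\cdot\|_{2n}^{2n}$. In both cases, summing the terms costs only a polynomial factor.

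*Lower bound.* Take a distribution of the form $q_{\alpha\beta}=c_{\alpha\beta}\,\xi_\alpha\zeta_\beta$, with $\xi_\alpha,\zeta_\beta>0$. Let $G$ multiply each line of the two segments by $\sqrt{\xi_\alpha}$ or $\sqrt{\zeta_\beta}$. Then $G\psi$ is a normalised pair-product state with label distribution $q$ on those segments.

Let $P$ project onto the strings for which the sums of $\log\xi_{\alpha_x}$ and of $\log\zeta_{\beta_x}$, over each segment separately, are within $\tau^{2/3}$ of their means under $q$. Then
$$
\|PG\psi\|\to1,\qquad\|PG\|^2\le e^{2\tau D(q\|c)+4\tau^{2/3}}.
$$
Each of the four sums involves lines on one side of the final bipartition only. Hence $PG$ is a product of an operator on $A$ and one on its complement, and it commutes with the circuit. It can increase each Schmidt coefficient by at most the factor $\|PG\|$. This gives
$$
S_A^{(n)}(\psi)\ge S_A^{(n)}\Big(\frac{PG\psi}{\|PG\psi\|}\Big)-\frac{2n\tau}{1-n}D(q\|c)-o(\tau).
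$$
By $S^{(n)}_A\ge S_A$, the Fannes inequality and Theorem 2, the first term is at least $2\tau\min\{s_r(q),s_l(q)\}-o(\tau)$.

It remains to optimise over $q$. The functions $s_r$ and $s_l$ depend only on the marginals. For given attainable marginals, the minimiser of $D(q\|c)$ lies in the closure of the exponential family $c_{\alpha\beta}\xi_\alpha\zeta_\beta$ [16]. By continuity, a countable dense subset of this family has supremum $\Gamma_n$, which proves the theorem. ∎
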